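\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ch}{\mathcal{C}_{\mathrm h}}
\newcommand{\Cv}{\mathcal{C}_{\mathrm v}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title[Bi-rotational self-shrinkers: a short proof]{A short proof of the
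structure theorem for bi-rotational self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Silva Neto's structure theorem for the self-shrinkers
in $\R^{p+q+2}$ with $O(p+1)\times O(q+1)$ symmetry. It states that, the two
invariant cylinders aside, such a hypersurface cuts both cylinders transversely,
is complete unless it is the Clifford cone, and has only ends that are
asymptotically conical or cut both cylinders infinitely often. Neither
properness nor embeddedness is assumed. One Wronskian identity makes three
explicit quotients monotone along the profile curve, and the statements on
crossings and ends follow from them with no asymptotic estimates. The inequality
of arithmetic and geometric means settles the behavior at the origin and
completes the characterization of the proper examples.
\end{abstract}

\maketitle
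\tableofcontents

\section{Introduction}

An immersion $X:\Sigma^n\to\R^{n+1}$ with unit normal $\nu$ is a self-shrinker
if $H=c\lan X,\nu\ran$ for a constant $c<0$. Such hypersurfaces contract
homothetically under the mean curvature flow and arise as blow-up limits at its
singularities \cite{Huisken}. A dilation reduces every question below to the
case $c=-1$, which we assume.

Fix integers $p,q\ge1$ and put $n=p+q+1$. A unit-speed curve $\gamma=(x,y)$ in
the quadrant $\QQ=\{x>0,\ y>0\}$ is the profile curve of the hypersurface
\[
X(s,\theta_1,\theta_2)=(x(s)\theta_1,\,y(s)\theta_2)\in\R^{p+1}\times\R^{q+1},
\qquad \theta_1\in\s^p,\ \theta_2\in\s^q.
\]
If $\sigma$ is the tangent angle of $\gamma$, the principal curvatures for
$\nu=(-\theta_1\sin\sigma,\theta_2\cos\sigma)$ are $\sigma'$, $\sin\sigma/x$
and $-\cos\sigma/y$, with multiplicities $1$, $p$ and $q$. The self-shrinker
equation therefore reads
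\begin{equation}\label{eq:flow}
x'=\cos\sigma,\qquad y'=\sin\sigma,\qquad
\sigma'=-A(x)\sin\sigma+B(y)\cos\sigma,
\end{equation}
where $A(x)=p/x-x$ and $B(y)=q/y-y$. As in \cite{SN}, a \emph{bi-rotational
self-shrinker} $\Sigma$ is obtained from a maximal solution of \eqref{eq:flow},
defined on an interval $(s_-,s_+)$. A periodic solution is traversed once. If
$\gamma$ tends in finite length to a point of an axis other than the origin, the
orbit over that point is added to $\Sigma$, and we prove that the result is
smooth. We write $(x,y)=(\rho\cos\psi,\rho\sin\psi)$.

The lines $x=x_*:=\sqrt p$ and $y=y_*:=\sqrt q$ are solutions, called the
\emph{separatrices}. They generate the cylinders
\[
\Cv=\s^p(x_*)\times\R^{q+1}\quad\mbox{and}\quad\Ch=\R^{p+1}\times\s^q(y_*).
\]
The arc $\rho^2=n$ generates the round sphere, and the ray
$\tan\psi=\sqrt{q/p}$ generates the Clifford cone without its vertex.

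That properly immersed self-shrinkers cannot lie on one side of a shrinking
cylinder, other than the cylinder itself, was shown by Cavalcante and Espinar
\cite{CE} and by Impera, Pigola and Rimoldi \cite{IPR}. Kleene and M\o ller
\cite{KM} classified the graphical ends of rotational self-shrinkers. In the
bi-rotational class, closed examples were found by McGrath \cite{McGrath}, and
conical ends by Chang and Spruck \cite{ChangSpruck} and by Park \cite{Park}.
Silva Neto \cite{SN} then described all maximal solutions of \eqref{eq:flow},
including the nonproper ones. His is the only proof of that description known to
us, and the purpose of this note is to give a simpler one.

\subsection{The results}

The structure theorem consists of the four statements below. All are due to
Silva Neto, and we keep the letters they have in \cite{SN}.

\begin{lettertheorem}[Crossing of the cylinders]\label{thmA}
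A bi-rotational self-shrinker other than $\Ch$ meets $\Ch$, and is transverse to
it at every common point. In particular, it has points on both sides of $\Ch$.
The same is true for $\Cv$.
\end{lettertheorem}

A \emph{tail} of $\gamma$ is its restriction to an interval $[s_0,s_+)$,
possibly after reversing the orientation. If $\gamma$ is not periodic and
$s_+=\infty$, the tail represents an \emph{end} of $\Sigma$. The end is
\emph{escaping} if $\rho\to\infty$ along it, and \emph{non-escaping} otherwise.

\begin{lettertheorem}[Completeness and conical ends]\label{thmB}
The Clifford cone is the only incomplete bi-rotational self-shrinker. If
$\Sigma$ is not one of the cylinders, each of its ends is either non-escaping or
asymptotically conical, in the following sense: $\rho\to\infty$, eventually
$x'>0$ and $y'>0$, and there is $\psi_\infty\in(0,\frac\pi2)$ with
\[
\psi\to\psi_\infty\quad\mbox{and}\quad\frac{dy}{dx}\to\tan\psi_\infty .
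\]
Thus the tangent of a conical end becomes radial, and the end is a nondegenerate
graph over either axis and is embedded.
\end{lettertheorem}

Let $N_x$ and $N_y$ count the instants at which $\gamma$ crosses $\{x=x_*\}$ and
$\{y=y_*\}$, and let $N_x[a,b]$ and $N_y[a,b]$ count those in $(a,b)$. The
crossings of one separatrix cut $\gamma$ into \emph{excursions}, and those that
extend to $s_-$ or $s_+$ are \emph{terminal}. We denote by $\Delta\sigma$ the
change of a continuous determination of $\sigma$ along an arc, and call
$\lfloor|\Delta\sigma|/2\pi\rfloor$ its number of \emph{full turns}. For the
whole curve this number is defined if $\sigma$ has limits at $s_\pm$, or if
$\gamma$ is periodic. In the periodic case turns and crossings are counted over
one period.

\begin{lettertheorem}[Crossings and winding]\label{thmC}
Let $\gamma$ be a maximal profile curve other than the separatrices.
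\begin{enumerate}
\item[(i)] The number of full turns of $\gamma$, when defined, is at most
$\min(N_x,N_y)-1$.
\item[(ii)] One has $|\Delta\sigma|<2\pi$ between consecutive crossings of a
separatrix, and $|\Delta\sigma|<\pi$ on a terminal excursion.
\item[(iii)] A non-escaping end has infinitely many crossings with each
separatrix. A compact arc $\gamma|_{[a,b]}$ makes at most
$\min(N_x[a,b],N_y[a,b])$ full turns.
\end{enumerate}
\end{lettertheorem}

In the last statement, volumes and connected components are taken in the domain
of the immersion, volume growth refers to Euclidean balls, and the entropy is
$\sup_{z\in\R^{n+1},\,t>0}(4\pi t)^{-n/2}\int_\Sigma e^{-|X-z|^2/4t}$.

\begin{lettercorollary}[The proper examples]\label{thmD}
For a complete noncompact bi-rotational self-shrinker $\Sigma$ other than the
cylinders, these conditions are equivalent:
\begin{enumerate}
\item[(a)] all ends are asymptotically conical, and hence embedded;
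\item[(b)] the immersion is proper;
\item[(c)] the volume growth is polynomial;
\item[(d)] the entropy is finite;
\item[(e)] the intersection with each cylinder has finitely many components.
\end{enumerate}
If they do not hold, there is a non-escaping end, and both intersections are
transverse and have infinitely many components.
\end{lettercorollary}

\begin{remark}[Scope]
Theorems E--H of \cite{SN}, on loops, the sphere, the topological types and
almost every trajectory, are not reproved here. The last of them is deduced there
from the statements above and the Poincar\'e recurrence theorem.
\end{remark}

\subsection{The method}

The proof in \cite{SN} uses two piecewise monotone functions modeled on those of
Hsiang \cite{Hsiang}. It excludes, by separate arguments, escape along a
cylinder, escape along an axis and unbounded oscillation in a strip
\cite[\S4.1]{SN}. It then estimates the angle between the tangent and the radius
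at infinity \cite[\S5.2]{SN}, and studies the limit set of a blow-up at the
origin \cite[Proposition~6.4]{SN}.

We need none of these steps. Along a tail that misses $\{y=y_*\}$, we show that
\[
|y-y_*|\quad\mbox{and}\quad\frac{|y-y_*|}{x}\quad\mbox{increase,}
\]
and along a tail that misses the circle $\{\rho^2=n\}$, that
\[
\frac{y^2-q}{|\rho^2-n|}\quad\mbox{decreases.}
\]
The first function cannot increase in both directions, so $\gamma$ has a
crossing. The first two together give $x$ bounded variation when $y$ is bounded,
so a non-escaping end has no last crossing. The third places an escaping end in
$\{x>x_*,\ y>y_*\}$, where the second and its mirror image squeeze the slope to a
positive finite limit. One further inequality, Lemma~\ref{lem:amgm}, treats both
the origin and the volume of a non-escaping end.

Several ingredients come from earlier work. The identities of
Lemma~\ref{lem:div} are equivariant forms of standard formulas for the drift
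Laplacian \cite{CM,IPR}, and the one for $\rho^2$ is also
\cite[Lemma~6.2]{SN}. Our use of the first function is a one-dimensional version
of the parabolicity argument of \cite[Theorem~A]{IPR}, in which properness turns
out to be unnecessary. Comparison by Wronskians goes back to Sturm. Related
monotone quotients appear for graphical ends: $y/x$ in the rotational case
\cite{KM}, and $(y^2-q)/(x^2-p)$ on the ends constructed in \cite{Park}. The
count of turns, and the plan of combining asymptotics with elliptic regularity at
an axis, follow \cite{SN}. The equivalence of (b) and (c) with finite Gaussian
volume holds for all complete self-shrinkers, by Cheng and Zhou \cite{ChengZhou},
but we do not use it. Beyond calculus and the basic theory of ordinary
differential equations, we quote only interior Schauder regularity.

\subsection{Organization}

Section~\ref{sec:system} establishes the three monotonicity statements.
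Section~\ref{sec:cross} proves Theorem~\ref{thmA} and the part of
Theorem~\ref{thmB} about ends. Section~\ref{sec:winding} proves
Theorem~\ref{thmC}. Section~\ref{sec:complete} proves completeness and
Corollary~\ref{thmD}.

\section{The profile system}\label{sec:system}

From now on $\gamma$ is the profile curve of a maximal solution of
\eqref{eq:flow}.

\subsection{The system in divergence form}

We use three elementary facts. First, \eqref{eq:flow} is preserved by the
\emph{reversal} $(s,\sigma)\mapsto(-s,\sigma+\pi)$ and by the \emph{mirror}
$(x,y,\sigma,p,q)\mapsto(y,x,\frac\pi2-\sigma,q,p)$. Second, by uniqueness of
solutions, a profile curve tangent to a separatrix at a point of $\QQ$ is that
separatrix. Third, if $s_+<\infty$, then $\gamma$ has a limit at $s_+$ because it
has unit speed, and this limit lies in $\partial\QQ$ by maximality.

For a function $u$ along $\gamma$, put
\[
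\LL u:=\frac{(\Phi u')'}{\Phi},\qquad\mbox{where}\quad
\Phi:=x^py^qe^{-\rho^2/2}.
\]

\begin{lemma}[Divergence form]\label{lem:div}
Along $\gamma$,
\begin{gather}
\LL x=A(x),\qquad \LL y=B(y),\label{eq:Lxy}\\
\LL(y^2)=2(q-y^2)+2(y')^2,\qquad \LL(\rho^2)=2(n-\rho^2).\label{eq:Lsq}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Phi'/\Phi=A\cos\sigma+B\sin\sigma$, system \eqref{eq:flow} gives
\[
\LL y=(-A\sin\sigma+B\cos\sigma)\cos\sigma+(A\cos\sigma+B\sin\sigma)\sin\sigma=B,
\]
and likewise $\LL x=A$. Then \eqref{eq:Lsq} follows from
$\LL(u^2)=2u\LL u+2(u')^2$ and $(x')^2+(y')^2=1$.
\end{proof}

\subsection{The monotone quotients}

The key observation is that a monotone Wronskian tends to zero along any tail,
however the tail behaves.

\begin{lemma}[Wronskian identity]\label{lem:wronski}
Let $u$ and $v$ be polynomials in $x$ and $y$ such that $v>0$ and
$u\LL v-v\LL u\ge0$ along a tail. Then, at every instant $s$ of the tail,
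\[
\Phi v^2\left(\frac uv\right)'=\int_s^{s_+}\Phi\,(u\LL v-v\LL u).
\]
\end{lemma}

\begin{proof}
The left-hand side is $W:=\Phi(vu'-uv')$, and $W'=-\Phi(u\LL v-v\LL u)\le0$.
So $W$ has a limit at $s_+$, and we must show that it is zero. If $s_+<\infty$,
then $\gamma$ tends to a point of $\partial\QQ$, so $\Phi\to0$ while $u$, $v$,
$u'$ and $v'$ stay bounded. If $s_+=\infty$, we use
\[
\left(\arctan\frac uv\right)'=\frac{W}{\Phi\,(u^2+v^2)}.
\]
The denominator is positive along the tail, and is bounded on $\QQ$ because of
the Gaussian factor. A nonzero limit of $W$ would thus make the arctangent
unbounded.
\end{proof}

We apply the lemma to three pairs $(u,v)$.

\begin{proposition}[Three monotone quotients]\label{prop:mono}
The following statements and their mirror images hold.
\begin{enumerate}
\item[(i)] On a tail that misses $\{y=y_*\}$, the functions $|y-y_*|$ and
$|y-y_*|/x$ have positive derivative.
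\item[(ii)] On a tail that misses $\{\rho^2=n\}$, the function
$(y^2-q)/|\rho^2-n|$ has negative derivative, unless $\gamma$ is the separatrix
$\{y=y_*\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $u=\pm(y-y_*)$, with the sign that makes $u>0$ on the tail. By
\eqref{eq:Lxy} and $q=y_*^2$, we have $\LL u=-(1+y_*/y)u$. For $v=1$ and for
$v=x$, the expression $u\LL v-v\LL u$ equals
\[
\left(1+\frac{y_*}{y}\right)u\qquad\mbox{and}\qquad
\left(\frac px+\frac{xy_*}{y}\right)u,
\]
respectively. Both are positive, and Lemma~\ref{lem:wronski} applies.

(ii) Let $u=q-y^2$ and $v=\pm(\rho^2-n)$, with $v>0$ on the tail. By
\eqref{eq:Lsq}, $\LL u=-2u-2(y')^2$ and $\LL v=-2v$, so that
\[
u\LL v-v\LL u=2v\,(y')^2\ge0.
\]
Hence $(u/v)'(s)>0$, unless $y'\equiv0$ on $[s,s_+)$. In that case
$B(y)=\LL y=0$ there, and $\gamma$ is the separatrix.
\end{proof}

\section{The crossing theorem}\label{sec:cross}

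\subsection{Crossing of the cylinders}

Besides finding a crossing, we must rule out a contact with a cylinder along an
orbit that was added on an axis.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Sigma\ne\Ch$. If $\gamma$ missed $\{y=y_*\}$, then
Proposition~\ref{prop:mono}(i), applied to both orientations, would make the
derivative of $|y-y_*|$ both positive and negative. So $\gamma$ meets the
separatrix, and every contact in $\QQ$ is transverse by uniqueness of solutions.

An added orbit meets $\Ch$ only if it lies over $(0,y_*)$. Suppose that a tail
tends to this point. As $q<n$, we may shorten the tail so that it misses
$\{\rho^2=n\}$. Then $(y^2-q)/|\rho^2-n|$ decreases strictly to $0$, by
Proposition~\ref{prop:mono}(ii), so $y>y_*$ on the tail. By
Proposition~\ref{prop:mono}(i), the positive function $y-y_*$ increases, which
contradicts $y\to y_*$. The mirror gives the statement for $\Cv$.
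\end{proof}

\subsection{The ends at infinity}

The next result is the assertion of Theorem~\ref{thmB} about ends. It also shows
that an escaping end is a graph as soon as it has left the sphere for good.

\begin{theorem}[Escaping ends are conical]\label{thm:conical}
Suppose that $\gamma$ is not a separatrix, and consider a tail on which
$\rho^2>n$ and $\rho\to\infty$. Then $x>x_*$, $y>y_*$, $x'>0$ and $y'>0$ on the
whole tail, and $y/x$ and $dy/dx$ converge to a common limit in $(0,\infty)$.
\end{theorem}

\begin{proof}
The function $(y^2-q)/(\rho^2-n)$ is strictly decreasing by
Proposition~\ref{prop:mono}(ii), and it exceeds $-q/(\rho^2-n)$, which tends to
$0$. It is therefore positive, that is, $y>y_*$. By the mirror, $x>x_*$.

Now Proposition~\ref{prop:mono}(i) and its mirror image give $x'>0$, $y'>0$,
$a'>0$ and $b'<0$, where
\[
a:=\frac{y-y_*}{x}\quad\mbox{and}\quad b:=\frac{y}{x-x_*}.
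\]
The last two inequalities say that $a<dy/dx<b$. Clearly also $0<a<y/x<b$. Thus
the nested intervals $[a(s),b(s)]\subset(0,\infty)$ contain both $y/x$ and
$dy/dx$. In particular $y/x$ stays in $[a(s_0),b(s_0)]$, so $\rho\to\infty$
forces $x\to\infty$ and $y\to\infty$. Hence
\[
\frac ab=\left(1-\frac{x_*}{x}\right)\left(1-\frac{y_*}{y}\right)\longrightarrow1,
\]
and the intervals shrink to a single point $\tan\psi_\infty\in(0,\infty)$.
\end{proof}

\begin{remark}[An explicit rate]
On this tail $(y^2-q)/(\rho^2-n)$ decreases to $\sin^2\psi_\infty$, and
$(x^2-p)/(\rho^2-n)$ decreases to $\cos^2\psi_\infty$. Comparing each with its
limit gives
\[
q<y^2-(\rho^2-n)\sin^2\psi_\infty<q+1 .
\]
In particular, $\psi-\psi_\infty=O(\rho^{-2})$.
\end{remark}

\section{Excursions, crossings and winding}\label{sec:winding}

\subsection{Non-escaping ends}

We begin with the main assertion of Theorem~\ref{thmC}.

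\begin{theorem}[Tails without crossings]\label{thm:tails}
If a tail misses $\{y=y_*\}$, then it has finite length or $y\to\infty$ along it.
Consequently, a non-escaping end crosses each separatrix infinitely often.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mono}(i), $y$ is monotone on the tail. If it does not
tend to $\infty$, it is bounded, and so has bounded variation. By the same
proposition,
\[
x=|y-y_*|\cdot\frac{x}{|y-y_*|}
\]
is then the product of a bounded increasing function and a positive decreasing
one. So $x$ has bounded variation too, and the tail has finite length. The last
assertion follows from this and its mirror image.
\end{proof}

\subsection{Counting the turns}

The remaining assertions come from adding up the rotation over the excursions, as
in \cite[\S4.3]{SN}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By the mirror, it suffices to consider $\{y=y_*\}$. On an excursion,
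$(\Phi\sin\sigma)'=\Phi B$ has a strict sign. So $\sin\sigma$ has at most one
zero on the excursion together with the crossings that bound it. A closed
interval of length $2\pi$ contains two multiples of $\pi$, and therefore
$|\Delta\sigma|<2\pi$ on every compact arc with no interior crossing. On a
terminal excursion $\sin\sigma\ne0$, by Proposition~\ref{prop:mono}(i), and this
also holds at its crossing, by transversality. So $\sigma$, including its value
at the crossing, lies in an open interval of length $\pi$. Hence
$|\Delta\sigma|<\pi$, even in the limit at the endpoint. This proves (ii).

The crossings cut $[a,b]$ into $N_y[a,b]+1$ arcs, so
$|\Delta\sigma|<2\pi(N_y[a,b]+1)$ on $[a,b]$. With Theorem~\ref{thm:tails}, this
proves (iii). For (i) we may assume $N_y<\infty$, and $N_y\ge1$ by
Theorem~\ref{thmA}. A period of a periodic curve consists of $N_y$ excursions.
Any other curve consists of two terminal excursions and $N_y-1$ further ones. In
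both cases (ii) gives $|\Delta\sigma|<2\pi N_y$.
\end{proof}

\section{Complete hypersurfaces}\label{sec:complete}

It remains to study the endpoints reached in finite length, and the volume of
the ends.

\subsection{Endpoints on the axes}

Two applications of l'H\^opital's rule to \eqref{eq:Lxy} show that $\Sigma$
closes up with class $C^2$, and elliptic regularity does the rest.

\begin{proposition}[Smoothness over an axis]\label{prop:axis}
Suppose that $s_-=0$ and $\gamma(s)\to(x_0,0)$ as $s\to0$, where $x_0>0$. Then
$X$ extends to a smooth immersion across $\s^p(x_0)\times\{0\}$.
\end{proposition}

\begin{proof}
As $s\to0$, the functions $\Phi x'$, $\Phi y'$ and $\Phi y$ tend to $0$. Near
$0$ we have $(\Phi y')'=\Phi B>0$, so $y'>0$. By l'H\^opital's rule,
\[
\lim\frac{x'}{y'}=\lim\frac{(\Phi x')'}{(\Phi y')'}=\lim\frac AB=0.
\]
Hence $x'\to0$ and $y'\to1$. Since $yB\to q$, the same rule gives
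\[
\lim\frac{x'}{y}=\lim\frac{(\Phi x')'}{(\Phi y)'}
=\lim\frac{A}{y'+yAx'+yBy'}=\frac{A(x_0)}{q+1}=:\lambda .
\]
So the curve is a graph $x=h(y)$ near the axis, with $h_y/y\to\lambda$. As
$h_y=\cot\sigma$, system \eqref{eq:flow} becomes
\begin{equation}\label{eq:graph}
\frac{h_{yy}}{1+h_y^2}+\frac{q\,h_y}{y}=A(h)+y\,h_y ,
\end{equation}
whence $h_{yy}\to A(x_0)-q\lambda=\lambda$.

For small $V\in\R^{q+1}$ put $w(V)=h(|V|)$, with $w(0)=x_0$. The eigenvalues of
$D^2w$ are $h_{yy}$ and $h_y/y$, so $Dw\to0$ and $D^2w\to\lambda\,\mathrm{Id}$ as
$V\to0$. Thus $w$ is of class $C^2$ near $0$. By \eqref{eq:graph}, and by
continuity at $V=0$, it solves
\[
\sum_{i,j}\left(\delta_{ij}-\frac{w_iw_j}{1+|Dw|^2}\right)w_{ij}
=A(w)+\lan V,Dw\ran .
\]
A $C^2$ solution of a linear elliptic equation whose coefficients and right-hand
side are locally $C^{k,\alpha}$, with $k\ge0$ and $0<\alpha<1$, is locally
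$C^{k+2,\alpha}$ \cite[Lemma~6.16 and Theorem~6.17]{GT}. Here these data are
smooth functions of $(V,w,Dw)$, so $w$ is smooth by induction. The required
extension is $(\theta_1,V)\mapsto(w(V)\theta_1,V)$.
\end{proof}

\subsection{The origin and completeness}

Let $m=p+q$, let $e=(e_1,e_2)=(\sqrt{p/m},\sqrt{q/m})$ be the direction of the
Clifford ray, and let $\eta=(-\sin\sigma,\cos\sigma)$. Along $\gamma$ define
\begin{gather*}
\ell:=\lan\gamma,e\ran,\qquad D:=\lan\gamma,\eta\ran\lan e,\eta\ran,\\
G:=\left(\frac{x}{e_1}\right)^{p/m}\left(\frac{y}{e_2}\right)^{q/m},\qquad
Z:=\sgn(\ell')\,|\ell'|^{1/m}\,G .
\end{gather*}
On the Clifford ray $\gamma(s)=se$ one has $D=0$ and $Z=G=s$. On any profile
curve, $Z$ grows at least at this rate, up to an error proportional to $GD$.

\begin{lemma}[Comparison with the Clifford ray]\label{lem:amgm}
One has $|Z|\le G\le\rho$. If $GD<m$ on $[a,b]$, then
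\[
Z(b)-Z(a)\ge\int_a^b\left(1-\frac{GD}{m}\right)ds .
\]
\end{lemma}

\begin{proof}
The inequality of arithmetic and geometric means, with weights $e_1^2=p/m$ and
$e_2^2=q/m$, gives
\[
G\le e_1x+e_2y=\ell\le\rho\qquad\mbox{and}\qquad
\frac{pe_1}{x}+\frac{qe_2}{y}\ge\frac mG .
\]
Also $|Z|\le G$, because $|\ell'|\le1$. By \eqref{eq:Lxy}, the second inequality
means that $\LL\ell\ge m/G-\ell$. Now $G^m$ is a constant multiple of
$\Phi e^{\rho^2/2}$, and $\ell=\lan\gamma,\gamma'\ran\ell'+D$. Therefore
\[
(G^m\ell')'=G^m\left(\LL\ell+\lan\gamma,\gamma'\ran\ell'\right)
\ge G^{m-1}(m-GD)>0
\]
on $[a,b]$. So $\ell'$ vanishes at most once there, and at all other instants
\[
Z'=\frac{(G^m\ell')'}{m|Z|^{m-1}}\ge1-\frac{GD}{m}.
\]
Since $Z$ is continuous, the claim follows by integration.
\end{proof}

A curve that starts at the origin has $Z\le s$, which leaves it no room to
deviate from the ray.

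\begin{proposition}[Curves through the origin]\label{prop:origin}
If $s_-=0$ and $\gamma(s)\to(0,0)$ as $s\to0$, then $\gamma$ is the Clifford ray.
\end{proposition}

\begin{proof}
Fix $s_1\in(0,s_+)$ with $s_1\le\frac14$, and put
$\delta:=\sup_{(0,s_1]}|\gamma'-e|\le2$. On $(0,s_1]$ we have $G\le\rho\le s$ and
\[
|\lan e,\eta\ran|=|\lan e-\gamma',\eta\ran|\le\delta,\qquad
|\lan\gamma,\eta\ran|\le|\gamma-se|+s\delta\le2s\delta .
\]
So $GD\le2s^2\delta^2\le\delta^2/8<m$. Since $Z\to0$ as $s\to0$,
Lemma~\ref{lem:amgm} gives $Z(s)\ge s\left(1-\delta^2/(8m)\right)>0$. Hence
$\ell'>0$ and, by Bernoulli's inequality,
\[
\ell'=\left(\frac ZG\right)^m\ge\left(1-\frac{\delta^2}{8m}\right)^m
\ge1-\frac{\delta^2}{8}.
\]
It follows that $|\gamma'-e|^2=2(1-\ell')\le\delta^2/4$ on $(0,s_1]$. Thus
$\delta=0$, and $\gamma(s)=se$ for all $s>0$ by uniqueness of solutions.
\end{proof}

All finite endpoints are now accounted for.

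\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Sigma$ be distinct from the Clifford cone. If $\gamma$ is periodic,
$\Sigma$ is compact. Otherwise, at each finite endpoint $\gamma$ tends to a point
of $\partial\QQ$. This point is not the origin, by Proposition~\ref{prop:origin},
and $\Sigma$ is smooth over it, by Proposition~\ref{prop:axis} or its mirror
image. The parameter $s$ is then a proper $1$-Lipschitz function from $\Sigma$
onto the closure of $(s_-,s_+)$ in $\R$, so $\Sigma$ is complete. The assertion
about the ends is Theorem~\ref{thm:conical}.
\end{proof}

\subsection{Properness, volume and entropy}

Lemma~\ref{lem:amgm} also prevents a bounded arc of unit length from staying
close to the axes, where the volume element degenerates.

\begin{proposition}[Volume of a non-escaping end]\label{prop:volume}
A non-escaping end has infinite volume inside some ball of $\R^{n+1}$.
\end{proposition}

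\begin{proof}
There are $r\ge4$ and infinitely many disjoint parameter intervals of length $1$
on which $\rho\le r$, and hence $|D|\le r$. Suppose that $G<1/r$ on the whole of
one of them. Then $GD<1\le m/2$ there, so $Z$ increases by at least $\frac12$,
by Lemma~\ref{lem:amgm}. This contradicts $|Z|\le G<\frac14$. So each interval
contains an instant at which $G^m\ge r^{-m}$. Now $G^m$ is a constant multiple of
$x^py^q$, and has a uniform Lipschitz constant on these intervals. Its integrals
over them therefore have a positive lower bound. Up to a constant factor, these
integrals are the volumes of the corresponding parts of $\Sigma$.
\end{proof}

We can now prove the last statement of the introduction.

\begin{proof}[Proof of Corollary~\ref{thmD}]
If (a) fails, there is a non-escaping end, by Theorem~\ref{thmB}. Then (b), (c)
and (d) fail by Proposition~\ref{prop:volume}. By Theorems~\ref{thmA}
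and~\ref{thm:tails}, both cylinders are met transversely in infinitely many
components, one for each crossing. So (e) fails as well.

If (a) holds, $\Sigma$ is the union of a compact set and the parts over one or
two tails as in Theorem~\ref{thm:conical}. This gives (b). These tails contain no
crossing, and the compact set contains finitely many by transversality
(Theorem~\ref{thmA}). This gives (e).

For (c) and (d), we cover $\Sigma$ by finitely many pieces, each of which
projects injectively to a hyperplane with Jacobian bounded away from $0$. Such
pieces exist for the compact set because $X$ is an immersion. Over a conical
tail, write $X=(U,V)$ and take the $2(q+1)$ pieces on which
$\pm V_j\ge|V|/\sqrt{q+1}$. Omitting the coordinate $V_j$ is injective on such a
piece, since $|U|$ determines $|V|$. Its Jacobian is the absolute value of the
$V_j$-component of $\nu$, which is at least $x'/\sqrt{q+1}$, and $x'$ is positive
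and tends to $\cos\psi_\infty>0$. The covering yields a constant $C$ with
\[
\vol X^{-1}(B_r(z))\le Cr^n\qquad\mbox{for all }z\in\R^{n+1},\ r>0 .
\]
This gives (c), and it gives (d) because
\[
\int_\Sigma e^{-|X-z|^2/4t}
=\int_0^\infty\vol X^{-1}\left(B_{\sqrt{4t\xi}}(z)\right)e^{-\xi}\,d\xi
\le C(4t)^{n/2}\,\Gamma\left(\tfrac n2+1\right).\qedhere
\]
\end{proof}

\end{document}
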